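\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\tdeg}{\deg_{\pm}}
\newcommand{\srk}{\mathrm{rk}_{\pm}}
\newcommand{\AC}{\mathsf{AC}^0}

\begin{document}
\title{Linear-size circuits with (nearly) maximal\\ threshold degree and sign-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the approximate degree and the threshold degree of linear-size circuits grow with their depth, up to a constant factor in the depth. For every $d$, we construct a depth-$d$ circuit with $O(n)$ wires whose threshold degree is $\Omega(n^{1-2^{-\Omega(d)}})$. This matches the $\widetilde O(n^{1-2^{-d}})$ upper bound of Bun, Kothari and Thaler. Their lower bound was $n^{1-2^{-\Omega(\sqrt d)}}$, and applied only to approximate degree. Our constants do not depend on $d$, and it follows that the least depth at which linear-size circuits reach degree $\Omega(n)$ is $\Theta(\log\log n)$.

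As applications, we obtain the same tight tradeoff for the logarithm of the sign-rank, and for the privacy threshold of secret sharing schemes with linear-size reconstruction. The construction adapts the iterated secret sharing of Ben-Eliezer, Fischer, Levi and Rothblum.
\end{abstract}

\section{Introduction}

Approximation by real polynomials is a basic tool in the study of shallow circuits. The \emph{approximate degree} $\adeg(f)$ of a function $f:\zo^n\to\zo$ is the least degree of a polynomial that is within $1/3$ of $f$ at every point~\cite{NS94}. The \emph{threshold degree} $\tdeg(f)$ is the least degree of a polynomial that is positive on $f^{-1}(1)$ and negative on $f^{-1}(0)$~\cite{MP69}. Clearly $\tdeg(f)\le\adeg(f)\le n$. Upper bounds on these measures give learning algorithms, and lower bounds give limits on quantum algorithms and on communication protocols.

For $\AC$ circuits of polynomial size, both measures can be as large as $n^{1-\delta}$, for any constant $\delta>0$. This was proved by Bun and Thaler~\cite{BT17} for approximate degree, and by Sherstov and Wu~\cite{SW19} for threshold degree.

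Circuits of \emph{linear} size behave differently. Bun, Kothari and Thaler~\cite{BKT21} showed that a depth-$d$ circuit with $O(n)$ gates has quantum query complexity, and hence approximate degree, $\widetilde O(n^{1-2^{-d}})$. They deduced that such circuits can be learned in subexponential time. For quantum query complexity they gave a lower bound of the same form, $n^{1-2^{-\Omega(d)}}$. For approximate degree their lower bound is only $n^{1-2^{-\Omega(\sqrt d)}}$, and we know of no comparable bound for threshold degree. This leaves room for polynomials to do much better than quantum algorithms on these circuits, and raises the following question.

\begin{quote}
\emph{How deep must a linear-size circuit be in order to require polynomials of degree $n^{1-\delta}$? How deep must it be in order to require degree $\Omega(n)$?}
\end{quote}

\subsection{Our Results}

The answers are $\Theta(\log(1/\delta))$ and $\Theta(\log\log n)$, for both notions of degree. They follow from a single family of circuits.

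\begin{theorem}[informal restatement of Theorem~\ref{thm:main}]\label{thm:intro}
For all $n$ and $d$, there is a function $f:\zo^n\to\zo$, computed by a depth-$d$ circuit with $O(n)$ wires, such that
\[
\adeg(f)\;\ge\;\tdeg(f)\;=\;\Omega\big(n^{1-\delta}\big),\qquad\text{where }\delta=(4/5)^{\lfloor d/4\rfloor}.
\]
The implied constants are independent of $d$.
\end{theorem}

In particular, depth $O(\log\log n)$ suffices for degree $\Omega(n)$, and by~\cite{BKT21} this is optimal. In comparison, the parity function requires depth $\Omega(\log n/\log\log n)$ even at polynomial size~\cite{Has86}. We next describe two applications.

\paragraph{Sign-rank and learning.}
The \emph{sign-rank} $\srk(F)$ of $F:X\times Y\to\zo$ is the least rank of a real matrix that is positive where $F=1$ and negative where $F=0$. Up to an additive constant, its logarithm is the unbounded-error communication complexity of $F$~\cite{PS86}.

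\begin{theorem}[informal restatement of Theorem~\ref{thm:sign}]
There are depth-$d$ circuits with $O(n)$ wires whose sign-rank is $\exp(\Omega(n^{1-2^{-\Omega(d)}}))$. At depth $O(\log\log n)$ the sign-rank is $2^{\Omega(n)}$. Both statements are optimal up to a constant factor in the depth.
\end{theorem}

The learning algorithm of~\cite{BKT21} represents linear-size depth-$d$ circuits as halfspaces over $\exp(\widetilde O(n^{1-2^{-d}}))$ features, namely the low-degree monomials. The theorem shows that no other choice of features can reduce this number below $\exp(\Omega(n^{1-2^{-\Omega(d)}}))$.

\paragraph{Secret sharing.}
We prove Theorem~\ref{thm:intro} by constructing a scheme that shares a bit among $n$ parties, with one bit per party. Any $\Omega(n^{1-\delta})$ parties learn nothing, and $f$ recovers the secret from all the shares with no error. Thus privacy against a constant fraction of the parties is compatible with reconstruction in linear size and depth $O(\log\log n)$, and not with depth $o(\log\log n)$.

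\paragraph{What is not settled.}
We do not determine the constant multiplying $d$ in the exponent $1-2^{-\Theta(d)}$. We also do not decide whether circuits of polynomial size and \emph{constant} depth can have approximate degree $\Omega(n)$~\cite[Problem 1]{BT17}. Finally, our circuits are not fully explicit, since they use sparse matrices that are chosen at random.

\subsection{Techniques}

We view a threshold degree lower bound as a secret sharing scheme, following~\cite{BIVW16}. If a scheme has $n$ shares and privacy threshold $t$, we call $\Delta=n/t$ its \emph{overhead}. The goal is to make the overhead small while keeping reconstruction small and shallow. The starting point is the Minsky--Papert scheme, which has threshold $m$, has $O(m^3)$ shares, and is reconstructed in depth two. Composing this scheme with itself multiplies the thresholds, but it also multiplies the overheads.

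Ben-Eliezer, Fischer, Levi and Rothblum~\cite{BFLR20} iterate secret sharing for a different purpose, namely to obtain hard properties with short proofs of proximity. Two of their ideas carry over.
\begin{itemize}
\item A small set of queries can be dense in only a few of the inner sharings, which they call \emph{big clusters}. The other inner sharings reveal nothing, and the outer scheme tolerates the loss of the big ones.
\item One component of a level may be wasteful, provided that its length is subsumed by another component.
\end{itemize}

In their work the wasteful component is a proof string. Here it is the inner sharing itself. To subsume it, we do not apply it to the shares $z\in\zo^N$ of the outer scheme. We apply it to each bit of a random \emph{seed} $s$ of length about $N/m^3$, and we hide $z$ under a mask derived from $s$. The new shares are
\[
\big(\,z\oplus G(s),\ \ \text{a sharing of }s_1,\ \ \text{a sharing of }s_2,\ \dots\big),
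\]
where each bit of $G(s)$ is a parity of at most eleven seed bits. The length grows only by a constant factor, and recovering $z$ takes four layers of linear size.

If $G$ is chosen well, then the parity of any $u$ mask bits involves at least $u$ seed bits, for $u$ up to the new threshold. Learning the parity of $u$ outer shares therefore requires $u$ big clusters, each of $m$ queries, and so the threshold is multiplied by $m$. The seed must be somewhat longer than the new threshold, which limits $m$. The outcome is that one level reduces the overhead from roughly $\Delta^{5/4}$ to $\Delta$.

For sign-rank we also need the distribution of the shares to be \emph{smooth}, meaning that no string is much less likely than under the uniform distribution. Our composition does not preserve smoothness. However, it preserves enough of it that a low-degree polynomial that is small on average must be bounded everywhere. A duality argument then restores smoothness after each level.

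\subsection{Related work}

\paragraph{Polynomial-size circuits.}
The circuits of Bun and Thaler~\cite{BT17} reach approximate degree $n^{1-\delta}$ at depth $O(\log(1/\delta))$. Sherstov~\cite{She22} reached it with DNF formulas, whose size is a polynomial that depends on $\delta$. For approximation with error close to $1/2$, and for threshold degree and sign-rank, the constructions of~\cite{BT21,SW19} use depth $O(1/\delta)$. All of these circuits have superlinear size. Our proof does not rely on these results.

\paragraph{Sign-rank.}
The passage from smooth distributions to sign-rank is due to Razborov and Sherstov~\cite{RS10}. Our norming condition plays the role that local smoothness plays in~\cite{SW19}. Our base scheme is a smooth variant of the standard witness for the Minsky--Papert function. It uses a dual polynomial for OR in the style of \v{S}palek~\cite{Spa08}, and a correction term as in~\cite{She14}.

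\paragraph{Masks from short seeds.}
Encrypting with a short key and sharing only the key goes back to Krawczyk~\cite{Kra93}, in the computational setting. Generators built from sparse parities appear in~\cite{NW94,MST06}. Razborov~\cite{Raz16} substituted such parities into formulas in order to condense hardness in proof complexity.

\section{Preliminaries}

Logarithms are in base $2$, and $U$ denotes the uniform distribution on the Boolean cube in question.

\subsection{Circuits and polynomials}

Circuits consist of AND and OR gates of unbounded fan-in, and negations are free. The \emph{size} is the number of wires entering AND and OR gates. The \emph{depth} is the largest number of such gates on a path.

Polynomials are real and multilinear on $\zo^n$, and $\|q\|_\infty=\max_x|q(x)|$. For $J\subseteq[n]$ let $\chi_J(x)=(-1)^{\sum_{j\in J}x_j}$ and $\hat q(J)=\E_U[q\chi_J]$. The characters with $|J|\le j$ form a basis for the polynomials of degree at most $j$. Their number, $\binom n{\le j}$, is at most $(n+1)^j$, and is at most $(en/j)^j$ when $1\le j\le n$. By Cauchy--Schwarz and Parseval, if $\deg q\le j$ then
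\begin{equation}\label{eq:cs}
\|q\|_\infty^2\le\binom n{\le j}\,\E_U[q^2].
\end{equation}

Let $Q(f)$ denote the bounded-error quantum query complexity of $f$. Then $\adeg(f)\le2Q(f)$~\cite{BBCMW01}. The following theorem is used only for the matching upper bounds.

\begin{theorem}[\cite{BKT21}]\label{thm:bkt}
There is a constant $c$ for which the following holds. Let $f$ be a Boolean function on $M$ bits, and obtain $F$ on $n$ bits by substituting a conjunction of literals for each input of $f$. Then $Q(F)\le c\log^c(2Mn)\sqrt{Q(f)\,n}$.
\end{theorem}

\subsection{Norming distributions}

\begin{definition}[Norming distribution]
Let $A\ge1$. A distribution $\pi$ on a Boolean cube is \emph{$A$-norming up to degree $t$} if $\|q\|_\infty^2\le A^j\,\E_\pi[q^2]$ for every $0\le j\le t$ and every $q$ of degree at most $j$. It is \emph{$A$-norming} if this holds for all $t$.
\end{definition}

For example, a uniform bit is $2$-norming.

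\begin{lemma}\label{lem:product}
Let $\pi$ be a distribution on $\zo^n$ that is a product of distributions on disjoint blocks of coordinates, each $A$-norming up to degree $t$. Let $\Lambda=A^t\binom n{\le t}$. Then every $q$ of degree at most $t$ satisfies
\[
\|q\|_\infty^2\le\Lambda\,\E_\pi[q^2]\qquad\text{and}\qquad\|q\|_\infty\le\Lambda\,\E_\pi|q|.
\]
\end{lemma}

\begin{proof}
Consider one factor $\pi_i$. By the norming condition, $\E_{\pi_i}[pq]$ is an inner product on the polynomials of degree at most $t$ in its block. Apply Gram--Schmidt to the characters, in order of increasing degree. This yields orthonormal polynomials $\phi_{i,T}$, indexed by the subsets $T$ of the block with $|T|\le t$, such that $\deg\phi_{i,T}\le|T|$. In particular $\|\phi_{i,T}\|_\infty^2\le A^{|T|}$.

The products $\prod_i\phi_{i,T_i}$ with $\sum_i|T_i|\le t$ are orthonormal under $\pi$ and have degree at most $t$. There are $\binom n{\le t}$ of them, so they form a basis for the polynomials of degree at most $t$. Each is bounded in absolute value by $A^{t/2}$. Expanding $q$ in this basis and applying Cauchy--Schwarz gives the first inequality. The second follows because $\E_\pi[q^2]\le\|q\|_\infty\,\E_\pi|q|$.
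\end{proof}

\subsection{Sparse linear maps}

\begin{definition}[Spreading map]
A linear map $G:\F_2^S\to\F_2^N$, given by $G(s)_j=\langle v_j,s\rangle$, is \emph{$t$-spreading} if each $v_j$ has Hamming weight at most $11$, and $\sum_{j\in J}v_j$ has weight at least $|J|$ for every $J\subseteq[N]$ with $|J|\le t$.
\end{definition}

The next lemma is the usual expansion argument for random sparse graphs. It is the only step of the circuit construction that is not explicit.

\begin{lemma}\label{lem:spread}
If $1\le t\le N$ and $(S/(11t))^5\ge2^{15}N/t$, then a $t$-spreading map $G:\F_2^S\to\F_2^N$ exists.
\end{lemma}

\begin{proof}
Let each $v_j$ be the sum of $11$ independent, uniformly random unit vectors. Fix $J$ of size $u$, where $1\le u\le t$, and consider its $11u$ draws. Suppose that $\sum_{j\in J}v_j$ has weight less than $u$. Then fewer than $u$ unit vectors were drawn exactly once, so at most $u+(11u-u)/2=6u$ distinct ones were drawn. Hence at least $5u$ draws repeat an earlier draw.

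Given the earlier draws, a draw is a repeat with probability at most $11u/S$. So the probability that some $J$ fails is at most
\[
\sum_{u=1}^t\left[\frac{eN}{u}\cdot2^{11}\cdot\Big(\frac{11u}{S}\Big)^5\right]^u .
\]
The bracket is increasing in $u$, and is at most $e/16<1/4$ at $u=t$. The sum is therefore less than $1/3$.
\end{proof}

\subsection{Pattern matrices}

Let $\phi:\zo^k\to\mathbb R$ and let $h\ge2$ be an integer. The \emph{$h$-pattern matrix} of $\phi$ has a row for each $x\in\zo^{k\times h}$ and a column for each $(p,w)\in[h]^k\times\zo^k$. The corresponding entry is $\phi(x_{1,p_1}\oplus w_1,\dots,x_{k,p_k}\oplus w_k)$. We write $\|M\|$ for the spectral norm of a matrix $M$.

\begin{lemma}[\cite{She11}]\label{lem:pattern}
If $M$ is the $h$-pattern matrix of $\phi$ and has $e(M)$ entries, then $\|M\|=\sqrt{e(M)}\cdot\max_J|\hat\phi(J)|\,h^{-|J|/2}$.
\end{lemma}

\begin{lemma}[\cite{For02,FKLMSS01}]\label{lem:forster}
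Let $M$ be a real matrix with $e(M)$ entries, each of absolute value at least $\gamma>0$. Every matrix with the same signs as $M$ has rank at least $\gamma\sqrt{e(M)}/\|M\|$.
\end{lemma}

\section{Smooth Sharings}

\begin{definition}[Sharing]
Let $t\ge1$. A \emph{$t$-sharing} for $f:\zo^n\to\zo$ is a pair of distributions $(\mu_0,\mu_1)$ such that $\mu_a$ is supported on $f^{-1}(a)$, and $\E_{\mu_0}[q]=\E_{\mu_1}[q]$ for every $q$ of degree less than $t$. Its \emph{mixture} is $\mu=(\mu_0+\mu_1)/2$. The sharing is \emph{$\gamma$-smooth} if $\mu(x)\ge\gamma2^{-n}$ for every $x$.
\end{definition}

The condition on expectations says exactly that any set of fewer than $t$ shares has the same distribution for both secrets. A polynomial that is positive on $f^{-1}(1)$ and negative on $f^{-1}(0)$ has different expectations under $\mu_0$ and $\mu_1$. This gives the following.

\begin{observation}\label{obs:deg}
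If $f$ has a $t$-sharing, then $\tdeg(f)\ge t$.
\end{observation}

The next lemma converts a bound on polynomials into smoothness.

\begin{lemma}\label{lem:smooth}
Suppose that $f$ has a $t$-sharing with mixture $\mu$, and that $\|q\|_\infty\le\Lambda\,\E_\mu|q|$ for every $q$ of degree less than $t$. Then $f$ has a $\frac1{3\Lambda}$-smooth $t$-sharing.
\end{lemma}

\begin{proof}
Taking $q=1$ shows that $\Lambda\ge1$. Let $\sigma=2f-1$. If $\deg q<t$, then $\E_\mu[\sigma q]=0$ and $|\E_U[\sigma q]|\le\Lambda\,\E_\mu|q|$. By the Hahn--Banach theorem, the functional $q\mapsto\E_U[\sigma q]$ extends from these polynomials to all functions on the cube, with the same bound. Hence there is a function $\eta$ with $|\eta|\le\Lambda$ such that $\E_U[\sigma q]=\E_\mu[\eta q]$ whenever $\deg q<t$. Define
\[
\psi(x)=\sigma(x)2^{-n}+\big(\Lambda\sigma(x)-\eta(x)\big)\mu(x).
\]
Then $\sum_x\psi(x)q(x)=0$ whenever $\deg q<t$. Moreover, $\sigma(x)\psi(x)\ge2^{-n}$ for all $x$, and $Z=\sum_x|\psi(x)|\le1+2\Lambda\le3\Lambda$.

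Since $\sum_x\psi(x)=0$, the negative and positive parts of $\psi$ each have mass $Z/2$. After normalization they form a $t$-sharing for $f$, with mixture $|\psi|/Z\ge2^{-n}/(3\Lambda)$.
\end{proof}

\subsection{A construction of a base sharing}

For $m\ge1$, set $r=16m^2$ and $b=mr=16m^3$. Let $g_m:\zo^b\to\zo$ be the AND of $m$ ORs, on disjoint blocks of $r$ variables. It has depth $2$ and size at most $2b$. We first treat a single OR. Below, $e_0$ is the unit mass on $0^r$, and $U'$ is the uniform distribution on $\zo^r\setminus\{0^r\}$.

\begin{lemma}\label{lem:or}
There are nonnegative measures $\alpha,\beta$ on $\zo^r\setminus\{0^r\}$ with the following properties.
\begin{enumerate}
\item The measures $\alpha$ and $e_0+\beta$ have the same integral on every polynomial of degree at most $m$.
\item The total mass $\kappa$ of $\beta$ is at most $1/2$.
\item Pointwise, $\alpha\ge U'/4$ and $\beta\ge U'/4$.
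\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=\{0,1\}\cup\{16j^2:1\le j\le m\}$. For $u\in V$, let $\psi(u)$ be proportional to $\prod_{v\in V\setminus\{u\}}(u-v)^{-1}$, scaled so that $\psi(0)=1$. Then $\psi(1)<0$. Since $|V|=m+2$, Lagrange interpolation shows that $\sum_u\psi(u)p(u)=0$ for every univariate $p$ of degree at most $m$. Using $\prod_{i\in[m]\setminus\{j\}}|j^2-i^2|=(m-j)!\,(m+j)!/(2j^2)$, we get
\[
|\psi(16j^2)|=\frac{2}{16j^2-1}\cdot\frac{(m!)^2}{(m-j)!\,(m+j)!}\le\frac2{15j^2}.
\]
These values sum to less than $1/4$.

Spread $\psi(u)$ evenly over the strings of Hamming weight $u$. The average of a degree-$m$ polynomial over these strings is a polynomial in $u$ of degree at most $m$~\cite{MP69}. So the resulting signed measure vanishes on all polynomials of degree at most $m$. Write its positive part as $e_0+\beta_0$ and its negative part as $\alpha_0$. The mass of $\beta_0$ is at most $1/4$. Take $\alpha=\alpha_0+U'/4$ and $\beta=\beta_0+U'/4$.
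\end{proof}

\begin{lemma}\label{lem:base}
The function $g_m$ has an $m$-sharing $(\nu_0,\nu_1)$ whose mixture $\nu$ is $30b^2$-norming.
\end{lemma}

\begin{proof}
Both $\alpha$ and $e_0+\beta$ have mass $1+\kappa$. Define
\[
\nu_1=\frac{\alpha^{\otimes m}}{(1+\kappa)^m},\qquad
\nu_0=\frac{(e_0+\beta)^{\otimes m}-(\beta-\kappa e_0)^{\otimes m}}{(1+\kappa)^m}.
\]
A character of degree less than $m$ misses one of the $m$ blocks. As $\beta-\kappa e_0$ has mass zero, the subtracted term vanishes on this character. By Lemma~\ref{lem:or}, $\nu_0$ and $\nu_1$ thus agree on all polynomials of degree less than $m$. In particular, both have mass $1$.

Clearly $\nu_1$ is supported on $g_m^{-1}(1)$. If $Z$ is the set of all-zero blocks of $x=(x_1,\dots,x_m)$, then
\[
\nu_0(x)=(1+\kappa)^{-m}\big(1-(-\kappa)^{|Z|}\big)\prod_{i\notin Z}\beta(x_i).
\]
The middle factor is $0$ when $Z=\emptyset$, and at least $3/4$ otherwise. So $(\nu_0,\nu_1)$ is an $m$-sharing for $g_m$. Since $\alpha$ and $\beta$ are at least $2^{-r}/4$ on nonzero strings, we also have
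\begin{equation}\label{eq:floor}
\nu(x)\ge\tfrac38\cdot6^{-m}2^{-b}\ge16^{-m}2^{-b}\qquad\text{for all }x.
\end{equation}

It remains to check the norming condition for $q$ of degree at most $j$. The case $j=0$ is trivial. For $j\ge m$, \eqref{eq:cs} and \eqref{eq:floor} give
\[
\|q\|_\infty^2\le(b+1)^j16^m\,\E_\nu[q^2]\le(30b^2)^j\,\E_\nu[q^2].
\]

Now let $1\le j<m$. The distribution $\nu_1$ is a product of copies of $\bar\alpha=\alpha/(1+\kappa)$, and $\bar\alpha\ge U'/6$. Let $p$ be a polynomial on $r$ bits of degree at most $i$, where $1\le i\le j$. Since $i<r/2$, \eqref{eq:cs} gives $p(0^r)^2\le2^{r-1}\E_U[p^2]$, and so $\E_{U'}[p^2]\ge\frac12\E_U[p^2]$. Applying \eqref{eq:cs} again gives $\|p\|_\infty^2\le12(r+1)^i\,\E_{\bar\alpha}[p^2]$. Thus $\bar\alpha$ is $12(r+1)$-norming up to degree $j$. By Lemma~\ref{lem:product} and $\nu\ge\nu_1/2$,
\[
\|q\|_\infty^2\le2\big(12(r+1)(b+1)\big)^j\,\E_\nu[q^2]\le(30b^2)^j\,\E_\nu[q^2].\qedhere
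\]
\end{proof}

\section{Masked Composition}

In this section we describe and analyze one level of the construction.

\begin{definition}[Masked composition]\label{def:mask}
Let $f:\zo^N\to\zo$, let $G:\F_2^S\to\F_2^N$ be linear, let $m\ge1$, and let $n\ge N+bS$, where $b=16m^3$. Parse an $n$-bit string as $y\in\zo^N$, blocks $w_1,\dots,w_S\in\zo^b$, and padding. The \emph{masked composition} is
\[
F(y,w_1,\dots,w_S,\text{padding})=f\Big(y\oplus G\big(g_m(w_1),\dots,g_m(w_S)\big)\Big).
\]
\end{definition}

\begin{observation}\label{obs:size}
If $G$ is $t$-spreading and $f$ has a circuit of depth $d$ and size $W$, then $F$ has a circuit of depth at most $d+4$ and size at most $W+13\cdot2^{11}N+2bS$.
\end{observation}

Indeed, two layers compute the bits $g_m(w_i)$. Each input of $f$ is then a parity of at most $12$ bits, which has a DNF with at most $2^{11}$ terms.

\begin{lemma}\label{lem:mask}
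Suppose that $f$ has a $\gamma$-smooth $t_0$-sharing, that $1\le t\le mt_0$, and that $G$ is $t$-spreading. Then $F$ has a $\gamma'$-smooth $t$-sharing, where
\[
\gamma'=\frac{\gamma}{3\,(30b^2)^t\binom n{\le t}}.
\]
\end{lemma}

\begin{proof}
Let $(\mu_0,\mu_1)$ be the sharing for $f$, with mixture $\mu$. To share a bit $a$, proceed as follows.
\begin{enumerate}
\item Draw $z\sim\mu_a$, and independently a uniform seed $s\in\zo^S$.
\item Set $y=z\oplus G(s)$.
\item Draw $w_i\sim\nu_{s_i}$ independently for all $i\in[S]$, and draw uniform padding.
\end{enumerate}
Call the resulting distribution $\mu'_a$. We always have $g_m(w_i)=s_i$, so $F$ takes the value $f(z)=a$ on its support.

\emph{Privacy.} We show that each character of degree less than $t$ has an expectation that does not depend on $a$. A character that involves the padding has expectation zero. Any other one has the form $\chi_J(y)\prod_i\chi_{T_i}(w_i)$, with $|J|+\sum_i|T_i|<t$. Let $c=\sum_{j\in J}v_j\in\F_2^S$. Then $\chi_J(y)=\chi_J(z)(-1)^{\langle c,s\rangle}$, so by independence the expectation is
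\begin{equation}\label{eq:factor}
\E_{z\sim\mu_a}[\chi_J(z)]\cdot\prod_{i=1}^S\E\big[(-1)^{c_is_i}\chi_{T_i}(w_i)\big].
\end{equation}
Only the first factor involves $a$. If $|J|<t_0$, then it too is independent of $a$.

Otherwise $t_0\le|J|<t$, and $c$ has at least $t_0$ nonzero coordinates because $G$ is $t$-spreading. Call a block $i$ \emph{big} if $|T_i|\ge m$. As $\sum_i|T_i|<mt_0$, there are fewer than $t_0$ big blocks. Hence some block $i$ with $c_i=1$ is not big. Its factor in \eqref{eq:factor} equals
\[
\tfrac12\big(\E_{\nu_0}[\chi_{T_i}]-\E_{\nu_1}[\chi_{T_i}]\big)=0 .
\]
So \eqref{eq:factor} vanishes for both values of $a$, and $(\mu'_0,\mu'_1)$ is a $t$-sharing for $F$.

\emph{Smoothness.} Let $\mu'$ be its mixture. Under $\mu'$, the blocks $w_i$ are independent with distribution $\nu$, and they determine $s$. Given the blocks, $y$ is distributed as a shift of $\mu$, so each value of $y$ has probability at least $\gamma2^{-N}$. Hence $\mu'\ge\gamma\pi$ pointwise, where $\pi$ is the product of $S$ copies of $\nu$ with uniform bits in all other positions. By Lemmas~\ref{lem:base} and~\ref{lem:product}, every $q$ of degree at most $t$ satisfies
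\[
\|q\|_\infty\le(30b^2)^t\binom n{\le t}\E_\pi|q|\le\gamma^{-1}(30b^2)^t\binom n{\le t}\E_{\mu'}|q|.
\]
Lemma~\ref{lem:smooth} now provides the required sharing.
\end{proof}

\section{The Iterated Construction}

Set $B=2^{260}$ and $\delta_\ell=(4/5)^\ell$. We make no attempt to optimize these constants.

\begin{theorem}\label{thm:main}
Let $\ell\ge0$ and $n,t\ge1$ be integers with $n/t\ge Bn^{\delta_\ell}$. There is a function $F:\zo^n\to\zo$ that has a circuit of depth at most $4\ell$ and size at most $2^{15}n$, and has a $(t/n)^{4t}$-smooth $t$-sharing.
\end{theorem}

\begin{proof}
We use induction on $\ell$. For $\ell=0$ the hypothesis cannot hold, so there is nothing to prove. Let $\ell\ge1$, put $\Delta=n/t\ge B$, and choose
\[
m=\lfloor\Delta^{1/4}\rfloor,\qquad b=16m^3,\qquad N=\lfloor n/2\rfloor,\qquad S=\Big\lfloor\frac n{2b}\Big\rfloor,\qquad t_0=\lceil t/m\rceil .
\]
Then $N+bS\le n$ and $t\le mt_0$. Also $t\le n/3\le N$, and $m\ge\max\{10,\Delta^{1/4}/2\}$.

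\emph{The mask.} Since $b\le16\Delta^{3/4}$, we have $n/(2b)\ge t\Delta^{1/4}/32\ge1$, and so $S\ge t\Delta^{1/4}/64$. Therefore
\[
\Big(\frac S{11t}\Big)^5\ge\frac{\Delta^{5/4}}{2^{50}}\ge2^{15}\Delta\ge2^{15}\frac Nt .
\]
By Lemma~\ref{lem:spread}, there is a $t$-spreading map $G:\F_2^S\to\F_2^N$.

\emph{The outer function.} We claim that some $f:\zo^N\to\zo$, of depth at most $4(\ell-1)$ and size at most $2^{15}N$, has a $\Delta^{-t}$-smooth $t_0$-sharing.

If $t_0=1$, take $f(z)=z_1$ and let $\mu_a$ be uniform on $f^{-1}(a)$. This is a $1$-smooth $1$-sharing. Otherwise $t>m$, so $t_0\le2t/m$ and
\[
\frac N{t_0}\ge\frac{m\Delta}6\ge\frac{\Delta^{5/4}}{12}\ge\frac{B^{5/4}n^{\delta_{\ell-1}}}{12}\ge BN^{\delta_{\ell-1}} .
\]
The induction hypothesis then gives a function $f$ of the required depth and size, with a $(t_0/N)^{4t_0}$-smooth $t_0$-sharing. Since $N/t_0\le m\Delta\le\Delta^{5/4}$,
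\[
(t_0/N)^{4t_0}\ge\Delta^{-5t_0}\ge\Delta^{-10t/m}\ge\Delta^{-t},
\]
which proves the claim.

\emph{The composition.} Let $F$ be the masked composition of $f$, with parameters $G$, $m$ and $n$. By Observation~\ref{obs:size}, it has depth at most $4\ell$ and size at most
\[
2^{15}N+13\cdot2^{11}N+n\le2^{15}n .
\]
Finally, $30b^2\le7680\,\Delta^{3/2}$ and $\binom n{\le t}\le(e\Delta)^t$, so
\[
3\,(30b^2)^t\binom n{\le t}\le3\big(7680\,e\,\Delta^{5/2}\big)^t\le\Delta^{3t}.
\]
By Lemma~\ref{lem:mask}, $F$ has a $\Delta^{-4t}$-smooth $t$-sharing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $\ell=\lfloor d/4\rfloor$ and $t=\lfloor n^{1-\delta_\ell}/B\rfloor$. If $t\ge1$, apply Theorem~\ref{thm:main} and Observation~\ref{obs:deg}. Otherwise take $f(x)=x_1$. In both cases $\tdeg(f)\ge n^{1-\delta_\ell}/(2B)$.
\end{proof}

\section{Tight Tradeoffs for Linear-Size Circuits}

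We first derive the sign-rank lower bound, and then compare our bounds with the upper bound of~\cite{BKT21}.

\begin{theorem}\label{thm:sign}
There is a constant $c_0>0$ such that for all $n\ge1$ and $\ell\ge0$, some function $H:\zo^n\times\zo^n\to\zo$ has a circuit of depth at most $4\ell+2$ and size at most $2^{16}n$, and satisfies
\[
\log\srk(H)\ge c_0\,n^{1-9\delta_\ell}-1 .
\]
\end{theorem}

\begin{proof}
Set $\Delta=\lceil Bn^{\delta_\ell}\rceil$, $h=4\Delta^8$, $t=\lfloor n/(8\Delta^9)\rfloor$ and $k=t\Delta$. With $c_0=1/(8(2B)^9)$ we have $t\ge c_0n^{1-9\delta_\ell}-1$. It thus suffices to achieve $\srk(H)\ge2^t$, and we may assume that $t\ge1$.

Note that $2kh\le n$, and that $k/t=\Delta\ge Bk^{\delta_\ell}$. Theorem~\ref{thm:main} gives a function $F$ on $k$ bits with a $\Delta^{-4t}$-smooth $t$-sharing. Let $\mu$ be its mixture.

The first argument of $H$ holds bits $x_{i,j}$, and the second holds bits $u_{i,j,0}$ and $u_{i,j,1}$, for $i\in[k]$ and $j\in[h]$. The remaining bits are ignored. Let $H(x,u)=F(z_1,\dots,z_k)$, where
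\[
z_i=\bigvee_{j\in[h]}\big((x_{i,j}\wedge u_{i,j,0})\vee(\neg x_{i,j}\wedge u_{i,j,1})\big).
\]
This adds two layers and $6kh\le3n$ wires to the circuit for $F$.

For $(p,w)\in[h]^k\times\zo^k$, let $u$ be $1$ exactly at the positions $(i,p_i,w_i)$. Then $z_i=x_{i,p_i}\oplus w_i$. So a submatrix of $H$ has the sign pattern of the $h$-pattern matrix $M$ of the function $\phi=2^k(2F-1)\mu$.

By smoothness, $|\phi|\ge\Delta^{-4t}$ everywhere. The coefficient $\hat\phi(J)=\E_\mu[(2F-1)\chi_J]$ is zero when $|J|<t$, and always has absolute value at most $1$. Lemmas~\ref{lem:pattern} and~\ref{lem:forster} give
\[
\srk(H)\ge\Delta^{-4t}h^{t/2}=2^t.\qedhere
\]
\end{proof}

The following upper bound is from~\cite{BKT21}. We include its short derivation, since we need it for unbounded depth.

\begin{proposition}\label{prop:upper}
If $f$ has a depth-$d$ circuit with at most $s$ variables and gates in total, then $Q(f)\le\lambda^2s^{1-2^{-d}}$. Here $\lambda=c\log^c(2s^2)$, and $c\ge1$ is the constant of Theorem~\ref{thm:bkt}.
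\end{proposition}

\begin{proof}
The case $d=0$ is trivial. For $d\ge1$, each variable and each bottom gate is a conjunction of literals or the negation of one. Viewing these nodes as inputs leaves a circuit of depth $d-1$, again with at most $s$ variables and gates. By induction and Theorem~\ref{thm:bkt},
\[
Q(f)\le\lambda\sqrt{\lambda^2s^{1-2^{-(d-1)}}\cdot s}=\lambda^2s^{1-2^{-d}}.\qedhere
\]
\end{proof}

\begin{corollary}
Fix $C\ge2^{16}$, and consider circuits of size at most $Cn$. The statements below hold for each of the following measures: approximate degree, threshold degree, the largest $t$ for which there is a $t$-sharing, and the logarithm of the sign-rank (for functions of two $n$-bit arguments).
\begin{enumerate}
\item For every sufficiently large constant $d$, the maximum of the measure over depth-$d$ circuits is $n^{1-2^{-\Theta(d)}}$.
\item Depth $16\log\log n+O(1)$ suffices for the measure to be $\Omega(n)$. Depth $\log\log n-\log\log\log n-O(1)$ is necessary.
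\end{enumerate}
\end{corollary}

\begin{proof}
The lower bounds in the first item are Theorems~\ref{thm:main} and~\ref{thm:sign}, together with Observation~\ref{obs:deg}. For the second item take $\ell=\lceil4\log\log n\rceil$. Since $(4/5)^4<1/2$, we get $n^{\delta_\ell}\le2$, and so all these lower bounds are $\Omega(n)$.

In the other direction, the first three measures are at most $2Q(f)$. A polynomial of degree $D$ in $(x,u)$ defines a matrix of rank at most $(n+1)^D$, so $\log\srk(H)\le2Q(H)\log(n+1)$. By Proposition~\ref{prop:upper}, each measure is at most $n^{1-2^{-d}}(\log n)^{O(1)}$, uniformly in $d$. This completes the first item. For this quantity to be $\Omega(n)$ we need $2^{-d}\log n=O(\log\log n)$, which completes the second.
\end{proof}

\end{document}
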